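# Preheating in Palatini Higgs inflation with gauge bosons and top quarks

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve analytically the first oscillation of the Higgs condensate after Palatini Higgs inflation, including the top quark, all polarizations of the $W$ and $Z$ bosons, and their decays. For $\xi=10^7$, the particles created at the first zero crossing take 5.5% of the total energy. This is over a thousand times the energy of the tachyonic Higgs quanta at that stage. It is also over a thousand times the gauge-boson fraction found on the lattice, a difference which we trace mainly to the momentum cutoff of the lattice initial conditions. The loss is much larger than Hubble friction and therefore controls the tachyonic instability. We derive the Floquet discriminant of this instability in closed form for any exponentially flat plateau. The Standard Model particles lower the peak gain in power during the first half-oscillation by a factor of 20, raise the peak momentum by a factor of 4.4, and supply a shot-noise seed. The condensate still fragments after one oscillation, which lasts 0.003 $e$-folds instead of 0.013.

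## 1 Introduction

In Higgs inflation [1] the couplings of the inflaton are those of the Standard Model, so the transition to the hot Big Bang can in principle be calculated. In the Palatini version of the model [2], Hubble friction after inflation is very weak. The field crosses the minimum of its potential and climbs back onto the plateau, where its perturbations are tachyonic.

Rubio and Tomberg [3] identified this instability as the main preheating channel. They estimated gauge-boson production separately, and noted that the field still reaches the tachyonic region after a sizable loss of energy. Tomberg and Veermäe [4] obtained numerical fits for the growth rate in general plateau models, and Ref. [5] described the band structure with solvable toy models. Dux, Florio, Klarić, Shkerin and Timiryasov [6] simulated the radial Higgs mode together with three scalars representing the gauge bosons. They found that the condensate is depleted within one oscillation. The three scalars held about $10^{-5}$ of the energy and had no visible effect. Later simulations addressed oscillons in the Einstein–Cartan extension [7].

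The goal of this paper is to follow that oscillation with the actual heavy fields of the Standard Model. The strength of the instability depends on the small amount of energy by which the field fails to reach the top of the plateau. Another production channel therefore matters as soon as it competes with Hubble friction, long before it dominates the energy. We show that $W$, $Z$ and top production exceeds Hubble friction by a factor of almost twenty at the first crossing. We then calculate the growth of Higgs perturbations on the modified background, up to the onset of fragmentation.

Several ingredients are known. Production at a zero crossing is treated in [8] for bosons and in [9] for fermions. The subsequent transfer of energy is the mechanism of instant preheating and moduli trapping [10], and was applied to metric Higgs inflation in [11]. The sourcing of inflaton perturbations by the created particles was studied in [12]. To our knowledge, the feedback on the tachyonic instability, the discriminant (3.7) and the variances (3.11)–(3.13) are new.

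Section 2 describes the model and its energy losses. Section 3 treats the perturbations, and Section 4 concludes. Technical steps are collected in the appendices.

## 2 Setup

### 2.1 The action and units

Let $\chi$ be the canonical Einstein-frame Higgs field, $\xi$ its non-minimal coupling and $\lambda$ its self-coupling. Define
$$
y=\frac{\sqrt\xi\,\chi}{M_P},\qquad s=\tanh y,\qquad V_0=\frac{\lambda M_P^4}{4\xi^2},\qquad \mu=\sqrt{\frac{\lambda}{2\xi}}\,M_P .
$$
Masses and momenta are measured in units of $\mu$, and a prime denotes a derivative with respect to $\tau=\mu t$. Energy densities are quoted as fractions of $V_0=\mu^4/\lambda$. The action of the radial mode [3, 6] is
$$
S=\frac1\lambda\int d\tau\, d^3x\;a^3\left[y'^2-a^{-2}(\nabla y)^2-U\right],\qquad U=s^4 . \tag{2.1}
$$

The background gauge fields vanish. At quadratic order the weak bosons are therefore three massive vector fields, and the top quark is a Dirac field. Their Einstein-frame masses are $q_i|s|$, with
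$$
q_W^2=\frac{g^2}{2\lambda},\qquad q_Z^2=\frac{q_W^2}{\cos^2\theta_W},\qquad q_t^2=\frac{y_t^2}{\lambda}. \tag{2.2}
$$
The numbers of states are $N_W=6$, $N_Z=3$ and $N_t=12$.

Our benchmark is that of [6]:
$$
\xi=10^7,\quad \lambda=10^{-3},\quad g^2=0.29,\quad \sin^2\theta_W=0.40,\quad y_t=0.435 . \tag{2.3}
$$
It gives $(q_W,q_Z,q_t)=(12.0,\,15.5,\,13.8)$. When varying $\xi$ we keep $\lambda/\xi$ fixed, as required by the amplitude of the primordial spectrum.

### 2.2 Motion of the condensate

The Hubble rate in our units is $\eta\simeq(6\xi)^{-1/2}$, and the energy $E=y'^2+U$ obeys $E'=-6\eta y'^2$. While crossing the minimum, the field stays close to the separatrix $y'^2=1-s^4$. Each passage thus costs the energy [3]
$$
\epsilon_H=6\eta I,\qquad I=\int y'^2\,d\tau=2\int_0^1\sqrt{\frac{1+s^2}{1-s^2}}\;ds=3.820 . \tag{2.4}
$$
At the benchmark, $\epsilon_H=2.96\times10^{-3}$.

Suppose the field returns to the plateau with a total energy deficit $\epsilon\ll1$. There $y'^2=Ce^{-2|y|}-\epsilon$ with $C=8$, so that
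$$
e^{|y|}=\sqrt{C/\epsilon}\,\sin(\sqrt\epsilon\,\tau),\qquad |y|'=\sqrt\epsilon\cot(\sqrt\epsilon\,\tau),\qquad 0<\tau<T\equiv\frac{\pi}{\sqrt\epsilon}. \tag{2.5}
$$
We call this motion an excursion. The excursion after the $j$-th zero crossing has deficit $\epsilon_j$ and lasts $T_j+O(1)$. The first oscillation runs from crossing 1 to crossing 3.

Our calculation is an asymptotic expansion in $\epsilon$ and $1/q_i$, at lowest order in the interactions among the created particles. Quoted errors are orders of the first omitted terms. Apart from the loss (2.4), expansion gives corrections of order $\eta T$, below one per cent at the benchmark. Metric perturbations are negligible [3].

As in [6], we use the tree-level shape of $U$, with $\lambda$ defined on the plateau. The one-loop correction multiplies $U$ by about $1-0.2\ln s^2$ at the benchmark. This changes $C$, which drops out of the results, and lowers $I$ by about 3%. The correction is ten times larger at $\xi=10^6$, so our numbers there are only indicative.

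### 2.3 Gauge bosons and top quarks

**First crossing.** Near $y=0$ the masses are $q_i|\tau|$. Each of the 21 states, including the longitudinal ones, emerges with the occupation number (Appendix A)
$$
p_i(k)=e^{-\pi k^2/q_i}. \tag{2.6}
$$
The number densities are $n_i=N_iq_i^{3/2}/8\pi^3$. Typical momenta are of order $\sqrt{q_i}\ll q_i$, so the quanta become non-relativistic as the field climbs. Without decays they would take the energy fractions
$$
f_i=\lambda q_in_i=\frac{\lambda N_i\,q_i^{5/2}}{8\pi^3},\qquad (f_W,f_Z,f_t)=(0.0122,\;0.0115,\;0.0340), \tag{2.7}
$$
with relative corrections $O(1/q_i,\epsilon)$. The top quark gives the largest term. Pauli blocking does not reduce it, because the initial state is empty.

The decay rates are $\gamma_i|s|$. The tree-level widths into light fermions give
$$
\gamma_W=\frac{3g^2}{16\pi}q_W=0.21,\qquad 
\gamma_Z=\frac{g^2\left(\frac{21}{4}-10\sin^2\theta_W+\frac{40}{3}\sin^4\theta_W\right)}{24\pi\cos^2\theta_W}\,q_Z=0.34 .
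$$
The decay $t\to bW$ is close to threshold. Its rate, $\gamma_t\simeq0.004$, can be neglected.

A boson extracts energy from the condensate until it decays. On the separatrix $|s|'=(1-s^2)\sqrt{1-s^4}$, and hence
$$
\int_0^\tau|s|\,d\tau=\frac{\varrho(s)-1}{2},\qquad \varrho(s)=\sqrt{\frac{1+s^2}{1-s^2}} .
$$
The mean energy extracted per boson is $q_iD_i$, where
$$
D_i=\int_0^1e^{-\gamma_i(\varrho-1)/2}\,ds,\qquad e^{-\gamma_i(I-2)/4}\le D_i\le1 . \tag{2.8}
$$
The lower bound follows from Jensen's inequality and (2.4). It gives $D_W\ge0.91$ and $D_Z\ge0.86$, and we use the lower bound in all numerical values.

With $f_V=D_Wf_W+D_Zf_Z$, the loss to particles and the total deficit are
$$
f=f_V+f_t=0.055,\qquad \epsilon_1=\epsilon_H+f=0.058 . \tag{2.9}
$$
Surviving quanta add a term proportional to $|s|\simeq1-2e^{-2|y|}$ to the potential. Its constant part is included in $\epsilon_1$, and the rest changes $C$ by $O(f)$. Thus (2.5) still holds.

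For comparison, Higgs modes can be tachyonic only if $k^2<k_0^2=\max(-U_{,yy}/2)=0.325$. Appendix B shows that, on the separatrix, the first passage gives these modes an energy of at most
$$
\frac{\lambda I^2k_0^2}{16\pi^2}=3.0\times10^{-5}. \tag{2.10}
$$
This is about 1800 times smaller than $f$.

**Second crossing.** At the benchmark fewer than 10% of the bosons survive the first excursion, so a second batch is produced almost from the vacuum. The top quarks do survive. Two successive Landau–Zener transitions leave them with the occupation $2p_t(1-p_t)(1+\cos\Theta)$. The phase is $\Theta=\text{const}+k^2T_1/q_t$, up to terms that do not grow with $T_1$. The momentum integral of the oscillating part is suppressed by $\epsilon_1^{5/4}$, and that of the remainder is $(2-2^{-1/2})n_t$. Therefore
$$
\epsilon_2\simeq2(\epsilon_H+f_V)+(2-2^{-1/2})f_t=0.092 . \tag{2.11}
$$
Of this, 0.086 is held by Standard Model particles.

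**Comparison with the lattice.** The lattice momenta of [6] are $\tilde k=\sqrt{2\xi}\,k$. According to its Appendix C, the initial boson distribution is cut off at $\tilde k=1500$, that is, at $k_c=0.335$. The scale of the band (2.6) is ten times larger, $\sqrt{q_W}=3.47$.

A classical mode with zero initial amplitude is not excited in the linear regime. The populated part of the $W$ band is therefore only
$$
\frac{4\pi}{3}\,\frac{k_c^3}{q_W^{3/2}}=4\times10^{-3}.
$$
The three scalars of [6] then gain the energy $\lambda(2q_W+q_Z)k_c^3/6\pi^2=2.5\times10^{-5}$ at the first crossing. This is the order of magnitude reported there. Without the cutoff, the same three scalars would gain $7.9\times10^{-3}$, which already exceeds $\epsilon_H$.

## 3 Analytic study

### 3.1 Transfer matrix

Write the field equation as $y''-\nabla^2y+U_{,y}/2=-F$, where $F$ is the force exerted by the particles. We describe a perturbation as a local shift of time,
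$$
\delta y=y'\theta,\qquad \delta F=F'\theta+\delta\hat F .
$$
Let $e=y'\delta y'-y''\delta y$. Combining the linearized equation with the time derivative of the background equation gives
$$
\theta'=\frac{e}{y'^2},\qquad e'=-k^2y'^2\theta-y'\,\delta\hat F . \tag{3.1}
$$
We first set $\delta\hat F=0$ and consider $k=O(\sqrt\epsilon)$.

**On the plateau.** By (2.5), the mode equation takes the Pöschl–Teller form
$$
\delta y''+\left(k^2-\frac{2\epsilon}{\sin^2(\sqrt\epsilon\,\tau)}\right)\delta y=0 . \tag{3.2}
$$
The operator $\mathcal D=\sqrt\epsilon\cot(\sqrt\epsilon\,\tau)-\partial_\tau$ maps free waves to solutions of (3.2). We choose the basis
$$
u_1=\mathcal D\cos k\tau=\frac1\tau+O(\tau),\qquad 
u_2=\frac{\mathcal D\sin k\tau}{k(k^2-\epsilon)}=\frac{\tau^2}{3}+O(\tau^4). \tag{3.3}
$$
If $\operatorname{sgn}(y)\,\delta y=Au_1+Bu_2$, then near the end of the excursion at $\tau=0$,
$$
\theta=A+O(\tau^2),\qquad e=\frac{k^2A}{\tau}+B+O(\tau). \tag{3.4}
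$$
Thus $A$ is the local advance of the crossing time.

The operator $\mathcal D$ has period $T$. Re-expanding $\cos k\tau$ and $\sin k\tau$ around $\tau=T$ gives the coefficients at the other end:
$$
\begin{pmatrix}A\\B\end{pmatrix}\mapsto
\begin{pmatrix}\cos kT&\dfrac{\sin kT}{k(k^2-\epsilon)}\\[8pt]-k(k^2-\epsilon)\sin kT&\cos kT\end{pmatrix}
\begin{pmatrix}A\\B\end{pmatrix}. \tag{3.5}
$$

**Through the minimum.** At times $|\tau|\ll T$ from a crossing, the background is the separatrix and (3.1) can be iterated in $k^2$. Starting from $\theta=A$ gives
$$
e=B-k^2A\int_{-\infty}^{\tau}y'^2\,d\tau .
$$
Since $y'^2\simeq\tau^{-2}$ for $|\tau|\gg1$, this equals $B+k^2A/\tau$ before the crossing and $B-k^2IA+k^2A/\tau$ after it. Matching to (3.4) in the region $1\ll|\tau|\ll T$ gives
$$
A\mapsto A,\qquad B\mapsto B-k^2IA . \tag{3.6}
$$
Up to logarithms, the next iteration changes $A$ by $O(\epsilon A,B)$ and $B$ by $O(\epsilon^2A,\epsilon B)$. We have $B=O(\epsilon A)$ or smaller, so these are relative corrections of order $\epsilon\ln(1/\epsilon)$.

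**Floquet discriminant.** Half the trace of the product of (3.5) and (3.6) is
$$
\boxed{\;\Delta(k)=\cos kT+\frac{I\,k\sin kT}{2(\epsilon-k^2)}+O\!\left(\sqrt\epsilon\,\ln\frac1\epsilon\right).\;} \tag{3.7}
$$
Unstable modes grow at the rate $\nu_k=T^{-1}\operatorname{arcosh}|\Delta|$. The derivation applies to any symmetric potential with an exponentially flat plateau, whose shape enters only through $I$.

At leading order, the gain in amplitude per half-oscillation is
$$
\mathcal G(k)=\frac{I}{\sqrt\epsilon}\,\Phi\!\left(\frac{k}{\sqrt\epsilon}\right),\qquad \Phi(x)=\frac{x\sin\pi x}{1-x^2}. \tag{3.8}
$$
The function $\Phi$ reaches its maximum, 1.621, at $x=1.126$.

This can be tested against the numerical results of [4] for $U=\tanh^ny$. At large amplitude $y_{\rm amp}$, that paper found $k_{\rm peak}T\simeq3.54$ and $\nu_{\rm peak}T\simeq y_{\rm amp}+c_n$. Here $\epsilon=2ne^{-2y_{\rm amp}}$, so (3.8) predicts
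$$
k_{\rm peak}T=1.126\,\pi=3.54,\qquad c_n=\ln\frac{1.621\,I}{\sqrt{2n}} .
$$
The constants also agree:

| $n$ | 2 | 4 | 6 | 8 | 10 |
|---|---|---|---|---|---|
| $I/\pi$, from [4] | 1 | 1.22 | 1.34 | 1.44 | 1.51 |
| $c_n$, predicted | 0.93 | 0.79 | 0.68 | 0.61 | 0.54 |
| $c_n$, fitted in [4] | 0.93 | 0.79 | 0.68 | 0.6 | 0.53 |

### 3.2 Initial conditions and shot noise

The first descent is described by (3.2) with $\epsilon\to0$ and $\tau<0$. The vacuum mode of the action (2.1) is
$$
\delta y_k=\sqrt{\frac{\lambda}{4k}}\left(1-\frac{i}{k\tau}\right)e^{-ik\tau}\propto u_1-ik^3u_2 .
$$
The time of the first crossing therefore has the power spectrum $|A_1|^2=\lambda/4k^3$. Its scale invariance has the same origin as in conformal rolling [13].

We now restore $\delta\hat F$, which has two parts. One is the response of the particles to $\theta$. It changes (3.6) only at relative order $f\le\epsilon$, up to logarithms (Appendix C). The other is the fluctuation in the number of created particles. It makes the work done on them vary in space by $\delta\epsilon=2\int y'\delta\hat F\,d\tau$. By (3.1), it adds $-\delta\epsilon/2$ to $B$.

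The particles are created in pairs. The number of pairs in a mode has variance $p_i(1\pm p_i)$, with the upper sign for bosons. The variance of the particle number per unit volume is then $2n_i(1\pm2^{-3/2})$. The work is done within a time of order one, so the noise is white for $k\ll1$. Without decays its spectrum is
$$
P_\epsilon=2\lambda\sum_i q_if_i\,(1\pm2^{-3/2}). \tag{3.9}
$$
With decays, each boson takes an independent random fraction of $q_i$, lying in $[0,1]$ and with mean $D_i$. This multiplies its term in (3.9) by a factor between $D_i^2$ and 1. At the benchmark $P_\epsilon$ lies between $1.3\times10^{-3}$ and $1.5\times10^{-3}$, and we use the midpoint.

Just before each crossing $B=O(\epsilon^{3/2}A)$, which is small compared with the jump (3.6). Up to relative corrections $O(\sqrt\epsilon)$, the evolution therefore reduces to
$$
A_{j+1}=\mathcal G_j(k)\left[A_j+\frac{\delta\epsilon_j}{2Ik^2}\right], \tag{3.10}
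$$
where $\mathcal G_j$ is (3.8) evaluated at $\epsilon_j$.

### 3.3 Results

Let $\sigma_j^2=\langle A_j(\mathbf x)^2\rangle$ be the variance of the $j$-th crossing time. The vacuum and shot-noise seeds are independent. Squaring (3.10) and using the integrals of Appendix D gives
$$
\boxed{\;\sigma_2^2=\frac{\lambda I^2\operatorname{Si}(2\pi)}{16\pi\,\epsilon_1}+\frac{P_\epsilon}{32\,\epsilon_1^{3/2}}\;,} \tag{3.11}
$$
where $\operatorname{Si}(2\pi)=1.418$.

Noise from the second crossing is amplified one time fewer and can be dropped. One more step gives
$$
\sigma_3^2=\frac{I^2}{8\pi^2\epsilon_1\epsilon_2}\left(\lambda I^2K_{-1}+\frac{P_\epsilon K_{-2}}{\sqrt{\epsilon_1}}\right), \tag{3.12}
$$
$$
\langle(\nabla A_3)^2\rangle=\frac{I^2}{8\pi^2\epsilon_2}\left(\lambda I^2K_{1}+\frac{P_\epsilon K_{0}}{\sqrt{\epsilon_1}}\right). \tag{3.13}
$$
Here $K_n=\int_0^\infty x^n\Phi(x)^2\Phi(x/r)^2dx$ and $r^2=\epsilon_2/\epsilon_1$. Since $|y'|\simeq1$ at a crossing, (3.13) is the fraction of the energy in gradients at the third crossing.

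The plateau potential varies as $e^{-2|y|}$, so linear theory fails when $\delta y$ reaches order one there. At the turning point of excursion $j$, equations (3.3) and (3.6) give
$$
|\delta y_k|=I|A_j|\left|\frac{x^2\cos(\pi x/2)}{x^2-1}\right|,\qquad |\delta y_k'|=kI|A_j|\left|\sin\frac{\pi x}{2}\right|,\qquad x=\frac{k}{\sqrt{\epsilon_j}} . \tag{3.14}
$$
The function of $x$ in $|\delta y_k|$ is of order one for $x\gtrsim1$ and never exceeds 1.38. The nonlinearity of excursion $j$ is thus measured by
$$
R_j=I\sigma_j .
$$
We take $R_j\simeq1$ to mark the onset of fragmentation.

The results are listed below. A dash means that linear theory has already failed. The last column is defined in Section 3.4.

| Fields | $\xi$ | $f$ | $\epsilon_1$ | $\epsilon_2$ | $10^3P_\epsilon$ | $\max\mathcal G_1$ | $R_2$ | $R_3$ | $N_{\rm osc}$ |
|---|---|---|---|---|---|---|---|---|---|
| Higgs only | $10^7$ | 0 | 0.0030 | 0.0059 | 0 | 114 | 1.4 | – | 0.013 |
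| With $W,Z,t$ | $10^6$ | 0.089 | 0.098 | 0.154 | 0.7 | 20 | 0.13 | 1.5 | 0.007 |
| With $W,Z,t$ | $10^7$ | 0.055 | 0.058 | 0.092 | 1.4 | 26 | 0.39 | 6 | 0.003 |
| With $W,Z,t$ | $10^8$ | 0.032 | 0.033 | 0.052 | 2.6 | 34 | 1.4 | – | 0.001 |

**Without gauge bosons and top quarks.** Here $\epsilon_j=j\epsilon_H$, and (3.11) gives $R_2=1.4\,(\xi/10^7)^{3/4}$. At the benchmark the condensate breaks up during its second excursion. This agrees with the depletion in less than one oscillation found in [6].

**With gauge bosons and top quarks.** At the benchmark, $\epsilon_1$ is 19.6 times larger. By (3.8), the peak gain in power falls by this factor. The peak momentum rises by a factor of 4.4, from $\tilde k\simeq270$ to $\tilde k\simeq1200$. The two terms of (3.11) are $7.1\times10^{-3}$ and $3.1\times10^{-3}$, so shot noise supplies about 30% of the variance.

We now have $R_2=0.39$, and the condensate survives the second excursion. The threshold $R_2=1$ moves from $\xi\simeq6\times10^6$ to $\xi\simeq5\times10^7$.

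The energy of the Higgs quanta at the second turning point follows from (3.14):
$$
\langle\delta y'^2+(\nabla\delta y)^2\rangle\le2.2\,I^2\langle(\nabla A_2)^2\rangle\simeq0.02 . \tag{3.15}
$$
The last value is evaluated in Appendix D, with logarithmic accuracy. Standard Model particles hold 0.086 at this time. They are therefore the main recipient of energy at both turning points of the first oscillation.

The tachyonic modes catch up at the third crossing. There (3.13) gives a gradient energy of about 0.2, and $R_3\simeq6$. These two values are estimates, because nonlinear corrections are already noticeable in the second excursion. They show that linear evolution cannot continue through the third excursion.

### 3.4 Duration of the coherent stage

The first oscillation lasts
$$
N_{\rm osc}=\eta\,(T_1+T_2)=\frac{\pi}{\sqrt{6\xi}}\left(\frac1{\sqrt{\epsilon_1}}+\frac1{\sqrt{\epsilon_2}}\right) \tag{3.16}
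$$
$e$-folds. At the benchmark this is 0.003, compared with 0.013 for the Higgs field alone. Although the instability gains less per oscillation, fragmentation starts sooner, because the field spends less time on the plateau.

The coherent stage changes the number $N_*$ of inflationary $e$-folds by at most $N_{\rm osc}$. For $N_*\simeq50$, the spectral index $n_s\simeq1-2/N_*$ shifts by about $2\times10^{-6}$ or less. Any larger departure from instantaneous preheating must come from the later, nonlinear stage.

## 4 Conclusions and outlook

We have described preheating in Palatini Higgs inflation analytically up to the onset of fragmentation, with the full set of heavy Standard Model states. In the Higgs-only limit, the formulas reproduce the constants fitted in [4] and the early breakup seen in [6].

For $\xi=10^7$, the conclusion of [6] that the condensate fragments after about one oscillation extends to this larger theory. The conclusion that the other fields can be ignored does not. They take 5.5% of the energy at the first crossing and 8.6% by the second. This loss, rather than Hubble friction, sets the period of the oscillation, the tachyonic gain and the size of the fragments.

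The calculation is of leading order, and the expansion parameter $\epsilon_1\ln(1/\epsilon_1)$ is about 0.16 at the benchmark. We have not treated the nonlinear approach to radiation domination. The values $N_{\rm reh}\simeq0.14$ and $T_{\rm reh}\simeq0.91\,T_{\rm reh}^{\rm inst}$ of [6] remain to be recomputed. Such a computation should resolve boson momenta $\tilde k\sim10^4$, where occupation numbers are below one, and should include the top quark. The shift of the peak momentum should also be included in predictions for gravitational waves.

## A Production of the different polarizations

Let $m=qs$ be the signed mass. In temporal gauge, the longitudinal component $A_L$ and the Goldstone mode $\varphi$ have the Lagrangian
$$
L=\tfrac12A_L'^2+\tfrac12\varphi'^2-\tfrac12(k\varphi-mA_L)^2+\frac{m''}{2m}\varphi^2 .
$$
The Gauss constraint is $m\varphi'-m'\varphi+kA_L'=0$. These equations are regular at $m=0$; see also [14], where longitudinal and transverse resonances were found to be comparable.

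The electric field $\mathcal E=A_L'$ obeys $\mathcal E'=m(k\varphi-mA_L)$. Using the constraint,
$$
(\mathcal E'/m^2)'+(1+k^2/m^2)\,\mathcal E=0 .
$$
Near the crossing set $m=q\tau$, $z=\sqrt q\,\tau$ and $\kappa^2=k^2/q$. The transverse and longitudinal equations become
$$
\partial_z^2A_T+(\kappa^2+z^2)A_T=0,\qquad 
\partial_z^2\mathcal E-\frac2z\,\partial_z\mathcal E+(\kappa^2+z^2)\mathcal E=0 .
$$
The second equation has exponents 0 and 3 at $z=0$. Its power series advance in steps of two, so no logarithm appears. All solutions of both equations are therefore entire.

At large $|z|$ the solutions behave as $z^{\alpha\pm i\kappa^2/2}e^{\pm iz^2/2}$, with $\alpha=-\frac12$ for $A_T$ and $\alpha=+\frac12$ for $\mathcal E$. The positive-frequency solution at $z\to-\infty$ is $(-z)^{\alpha+i\kappa^2/2}e^{iz^2/2}$. It is recessive in the third quadrant, so this form continues through the fourth quadrant to the positive real axis, where the other exponential also appears.

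On that axis $-z=e^{i\pi}z$, and $e^{iz^2/2}$ is the negative-frequency wave. Its coefficient is $e^{i\pi\alpha}e^{-\pi\kappa^2/2}$. The squared modulus is (2.6) for both polarizations.

For a top quark of given helicity and colour, the Hamiltonian is $k\sigma_x+q\tau\sigma_z$. The Landau–Zener probability is again $e^{-\pi k^2/q}$ [9].

## B Higgs quanta from the first passage

On the separatrix, (3.1) implies that $v=e/y'$ obeys
$$
v''+(k^2-Q)v=0,\qquad Q=y'\left(\frac1{y'}\right)''=\frac{2s^2(1-s^2)^2(3+s^2)}{1+s^2}\ge0 .
$$
At large $|\tau|$ we have $Q\simeq\tau^{-4}$ and $v\to\delta y'$. The Bogoliubov coefficients of $v$ and $\delta y$ thus have equal moduli. They are determined by
$$
v(\tau)=e^{-ik\tau}+\int_{-\infty}^\tau\frac{\sin k(\tau-\bar\tau)}{k}\,Qv\,d\bar\tau,\qquad 
\beta_k=\frac1{2ik}\int_{-\infty}^{\infty}e^{-ik\tau}Qv\,d\tau .
$$
The modulus of the kernel is at most $\tau-\bar\tau$, and $Q\ge0$. Iteration therefore gives $|v|\le v_0$, where $v_0$ is the solution at $k=0$:
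$$
v_0=\frac1{|y'|}\int_{-\infty}^\tau y'^2\,d\bar\tau .
$$
Since $\int Qv_0\,d\tau=v_0'(+\infty)=I$, we obtain $|\beta_k|\le I/2k$ for every $k$. Integrating $\lambda k|\beta_k|^2\,d^3k/(2\pi)^3$ over $k<k_0$ gives (2.10).

## C Response of the created particles

For non-relativistic quanta,
$$
2y'F=\lambda\sum_iq_in_i\,|s|' .
$$
A relative density perturbation $\delta n/n$, taken at fixed $y$, therefore changes $B$ by an amount of order $f\int(\delta n/n)\,d|s|$. A constant $\theta$ translates the whole solution in time, including production and decays, and gives $\delta n/n=0$. The remaining effects are as follows.

1. The yield scales as $|y'|^{3/2}$ at the crossing. This gives $\delta n/n=O(\theta')=O(k^2A,B)$.

2. A gradient of $\theta$ acts locally as a boost, so the quanta are created with mean velocity $-\nabla\theta$. Continuity gives $\delta n/n=O(k^2A\tau)$. The integral $\int\tau\,d|s|$ over the climb converges, because $1-|s|\propto\tau^{-2}$.

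3. Surviving quanta reach the next crossing with $\delta n/n=O(k^2A_jT)=O(k^2A_{j+1})$. As their mass falls, they acquire velocities of order $\nabla\theta/|s|$. This growth stops at $|s|\sim q^{-1/2}$ and supplies a factor $\ln q$.

Each effect changes $B$ by $O(fk^2A)$, up to logarithms, compared with $k^2IA$ in (3.6).

At the second crossing, the top-quark interference term omitted from (2.11) also depends on the local duration of the first excursion. Its size is about $3f_t\epsilon_1^{5/4}$, and its phase changes by $2q_t\,\delta T$. The relative correction to the jump (3.6) is of order $3q_tf_t\epsilon_1^{1/4}/I\simeq0.2$. It affects the estimates (3.12), (3.13) and (3.15), but not (2.9) or (3.11).

## D Momentum integrals

Partial fractions and the orthogonality of the functions $\sin(\pi x)/(x\pm1)$ on the real line give
$$
\int_0^\infty\frac{\Phi^2}{x^2}\,dx=\int_0^\infty\Phi^2\,dx=\frac{\pi^2}{4}.
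$$
Integration by parts gives
$$
\int_0^\infty\frac{\Phi^2}{x}\,dx=\frac\pi4\int_0^\infty\sin(2\pi x)\left(\frac1{x-1}-\frac1{x+1}\right)dx=\frac\pi2\operatorname{Si}(2\pi).
$$
Equation (3.11) follows on inserting these into
$$
\sigma_2^2=\frac1{8\pi^2}\int_0^\infty\frac{dk}{k}\,\mathcal G_1^2\left(\lambda+\frac{P_\epsilon}{I^2k}\right).
$$

The same integral with an additional factor $k^2$ depends logarithmically on its upper limit. We cut it at $k\sim1$, above which the passage through the minimum becomes adiabatic. Then
$$
\langle(\nabla A_2)^2\rangle\simeq\frac{\lambda I^2}{8\pi^2}\left[\frac\pi2\operatorname{Si}(2\pi)+\frac14\ln\frac1{\epsilon_1}\right]+\frac{P_\epsilon}{32\sqrt{\epsilon_1}}=7\times10^{-4}.
$$

For even $n$, the integrand of $K_n$ is an even entire function of exponential type less than $4\pi$. By Poisson summation, the trapezoidal rule with step $\frac12$ is then exact. For odd $n$ we use the same rule as an approximation.

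For all three values of $\xi$ in Section 3.3, $r\simeq1.26$. The product $\Phi(x)^2\Phi(x/r)^2$ then equals 0.089, 4.14 and 3.72 at $x=\frac12,\,1,\,\frac32$, and is below 0.01 at every later node. Hence
$$
K_{-2}=3.1,\qquad K_{-1}\simeq3.4,\qquad K_0=4.0,\qquad K_1\simeq4.9 .
$$
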